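\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title[An exact formula for Erd\H{o}s Problem 400]
{An Exact Formula and a Gaussian Law for the Factorial Excess in Erd\H{o}s Problem 400}
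\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g_k(n)$ be the largest value of $a_1+\cdots+a_k-n$ subject to
$a_1!\cdots a_k!\mid n!$. For $2\le k\le7$ we determine $g_k(n)$
exactly for almost all $n$: it equals an explicit function of the
binary digits of $n$, namely the largest excess allowed by the prime
$2$ alone. We deduce that
\[
 \sum_{n\le x}g_k(n)=(k-1)x\log_2x+O(x),
\]
and that, in logarithmic density, $g_k(n)-(k-1)\log_2n$ is
asymptotically Gaussian with variance $\frac12\log_2\log n$. The proof
searches among the tuples that are exactly optimal at $2$. Its main
tool is an entropy theorem for simultaneous digit expansions of
vectors in several prime bases.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $k\ge2$ put
\[
 g_k(n)=\max\{a_1+\cdots+a_k-n:\ a_1,\ldots,a_k\ge1,\ a_1!\cdots a_k!\mid n!\}.
\]
This quantity is $O_k(\log n)$. Erd\H{o}s and Graham \cite[p.~77]{EG}
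asked whether it has normal and average order $c_k\log n$ for some
constant $c_k$; the question is Problem~400 in \cite{Bloom}. Li
\cite{Li} showed that for almost all $n$ the ratio $g_k(n)/\log n$ lies,
up to $o(1)$, between $3(k-1)/\log12$ and $(k-1)/\log2$, and asked
whether the upper value is correct. That value comes from the prime
$2$. We show that for $k\le7$ and almost all $n$ the odd primes do not
lower the excess by even one unit.

\subsection{Main results}

Define
\begin{equation}\label{eq:G}
 \begin{split}
 W_k(N)&=\sum_{j\ge1}\max\Bigl\{0,\Bigl\lfloor\frac{N+k-1}{2^j}\Bigr\rfloor-k+1\Bigr\},\\
 G_k(n)&=\max\{N:W_k(N)\le\nu_2(n!)\}-n.
 \end{split}
\end{equation}
For example, $n+G_2(n)+1$ is the largest $M$ with
$\nu_2(M!/n!)\le\log_2M$. We shall see that $g_k(n)\le G_k(n)$ for all
$k$ and $n$.

\begin{theorem}[Exact formula]\label{thm:main}
Let $2\le k\le7$. There is $c>0$ such that
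\[
 g_k(n)=G_k(n)
\]
for all but $O\bigl(x\exp(-c\log x/\log\log x)\bigr)$ integers $n\le x$.
\end{theorem}

In particular both questions of Erd\H{o}s and Graham have a positive
answer for these $k$, with $c_k=(k-1)/\log2$. An exact formula also
gives access to the terms below the leading order.

\begin{corollary}[Average]\label{cor:average}
For $2\le k\le7$,
\[
 \sum_{n\le x}g_k(n)=(k-1)x\log_2x+O(x).
\]
\end{corollary}

\begin{corollary}[Fluctuations]\label{cor:gauss}
For $2\le k\le7$ and every real $y$, the set of $n\ge3$ with
\[
 g_k(n)\le(k-1)\log_2n+y\sqrt{\tfrac12\log_2\log n}
\]
has logarithmic density $(2\pi)^{-1/2}\int_{-\infty}^ye^{-u^2/2}\,du$.
\end{corollary}

The same statement is false for natural density
(Remark~\ref{rem:natural}). The restriction $k\le7$ enters through one
numerical inequality, which fails at $k=8$. For $k\ge8$ we prove only
$g_k\le G_k$, and the problem remains open there.

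\subsection{Analytic input and proof architecture}

Fix the sum $N=a_1+\cdots+a_k$. We obtain tuples that minimize
$\nu_2(a_1!\cdots a_k!)$ by coloring the binary zeros of $N+k-1$ with
$k$ colors. For typical $N$ there are $N^{\frac12\log_2k+o(1)}$
colorings. A typical one satisfies the conditions at all primes
$p\ge7$, but has too few carries in bases $3$ and $5$. Heuristically,
the missing carries cost a factor $N^{-\Delta_3-\Delta_5}$, with
explicit exponents, and $\Delta_3+\Delta_5<\frac12\log_2k$ when
$k\le7$. The task is to justify this heuristic without changing a
single binary carry. There are three steps.

\begin{enumerate}
\item We color from the most significant digit downward. The choices
already made affect the odd bases through a point of a torus, which we
call the \emph{position}. Theorem~\ref{thm:entropy} says that positions
have full entropy whenever the choices retain some randomness in every
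direction.
\item From all but an exponentially small set of positions, a long
block of digits can be colored well for every fixed odd prime
(Proposition~\ref{prop:blocks}). We color such a block whenever we can,
and otherwise make a short random move. If random moves had positive
frequency, positions would have full entropy, and then random moves
would almost never be needed (Proposition~\ref{prop:fixed}).
\item Recoloring the lowest digits at random takes care of the primes
that grow with $N$.
\end{enumerate}

\subsection{Relation to previous work}

The lower coefficient $3(k-1)/\log12$ is due to Li \cite{Li} and,
independently, to SamKorsky in the discussion of \cite{Bloom}. Li
uses summands $2^it-1$ and $3^jt-1$ together with the Subspace Theorem.
We follow \cite{Li} in treating fixed, medium and large primes
separately, and in using a single carry to pay for a large prime power;
see also \cite{Soth}. Building integers with prescribed digits in
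several bases from the top down goes back to
Erd\H{o}s--Graham--Ruzsa--Straus \cite{EGRS}, and was developed by
Croot--Mousavi--Schmidt \cite{CMS} and Bloom--Croot \cite{BC}.

The dynamical system in Section~\ref{sec:entropy} is a version of the
one introduced by Furstenberg \cite{Fur} for his intersection
conjecture, later proved by Shmerkin \cite{Shm} and Wu \cite{Wu}. Our
use of the zero entropy of the underlying rotation comes from Wu and
from Austin \cite{Austin}. Comparing entropy before and after a
convolution is Hochman's method \cite{Hoch}, and the induction through
derivatives of a curve of directions is suggested by restricted
projection theorems such as \cite{GGW}. We prove what we need
directly, and none of these theorems is used.

\subsection{Conventions and organization}

We write $s_p(n)$ for the base-$p$ digit sum, $\nu_p$ for the $p$-adic
valuation, $\{x\}$ for the fractional part, and $e(x)=e^{2\pi ix}$.
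Section~2 fixes notation and Section~3 treats the prime $2$. Section~4
proves the entropy theorem, which Sections~5 and~6 apply to the fixed
odd primes. Section~7 handles the other primes. Theorem~\ref{thm:main}
is proved in Section~8 and the corollaries in Section~9.

\section{Notation and uniformity conventions}

\begin{center}\small
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
$N$, $M$ & the sum $a_1+\cdots+a_k$, and $N+k-1$\\
$J$ & the integer with $(k-1)2^J\le M<(k-1)2^{J+1}$\\
$T$ & a binary level, corresponding to $2^T$\\
$\ell$ & a number of consecutive binary levels\\
$\R^k_0$ & the vectors in $\R^k$ with coordinate sum zero\\
$[x]_\ell$ & $2^{-\ell}\floor{2^\ell x}$, taken coordinatewise\\
\bottomrule
\end{tabular}
\end{center}

Coordinates on $\R^k_0$ refer to a fixed orthonormal basis. Implied
constants may depend on $k$ and on any data fixed earlier, but never on
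$\ell$, $N$ or the scale $X$.

Entropy $H$, mutual information $I$ and relative entropy
$\mathrm{KL}$ are measured in bits. For any event $A$,
\begin{equation}\label{eq:KL}
 \mathrm{KL}(\PP\|\QQ)\ge\PP(A)\log_2\frac1{\QQ(A)}-1.
\end{equation}
We say that some data \emph{nearly determine} a discrete variable if
they determine it up to boundedly many values. Its conditional entropy
is then $O(1)$. We use the inequalities of Chernoff, Azuma and
McDiarmid \cite{McD}. The last states that if a function $f$ of $n$
independent variables changes by at most $b$ when one variable is
changed, then $\PP(|f-\E f|\ge a)\le2\exp(-2a^2/(nb^2))$.

\section{Factorial divisibility and the binary bound}

Let $a_1+\cdots+a_k=N=n+v$, and write $\binom Na$ for the multinomial
coefficient. Legendre's formula gives
\begin{equation}\label{eq:criterion}
 \nu_p\Bigl(\frac{n!}{a_1!\cdots a_k!}\Bigr)
 =\nu_p\binom Na-\nu_p\Bigl(\frac{N!}{n!}\Bigr)
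 =\frac{\sum_cs_p(a_c)-s_p(n)-v}{p-1},
\end{equation}
as well as
\begin{equation}\label{eq:fractional}
 \frac{s_p(m)}{p-1}=\sum_{j\ge1}\Bigl\{\frac m{p^j}\Bigr\},\qquad
 \nu_p\binom Na=\sum_{j\ge1}\Bigl(\sum_c\Bigl\{\frac{a_c}{p^j}\Bigr\}-\Bigl\{\frac N{p^j}\Bigr\}\Bigr).
\end{equation}
Each term of the last sum is a nonnegative integer. When it is positive
we say that there is a \emph{carry at $p^j$}.

Put $q=\floor{M/2^J}$, so that $k-1\le q\le2k-3$. Call a level
$0\le T<J$ \emph{active} if the binary digit of $M$ at $2^T$ is $0$. A
\emph{coloring of $N$} gives each active level a color in
$\{1,\ldots,k\}$. It defines the tuple
\begin{equation}\label{eq:tuple}
 a_c=\epsilon_c2^J+(2^J-1)-\sum_{T\text{ of color }c}2^T,
\end{equation}
where $\epsilon_c=1$ for $c\le q-k+1$ and $\epsilon_c=0$ otherwise.
These integers are positive unless $2^J\mid M$.

\begin{lemma}[Binary optimum]\label{lem:binary}
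Every $k$-tuple with sum $N$ has $\sum_c\nu_2(a_c!)\ge W_k(N)$. Every
coloring of $N$ gives a tuple with sum $N$ for which equality holds.
Moreover,
\begin{equation}\label{eq:Gbound}
 0\le g_k(n)\le G_k(n)\le(k-1)\log_2n+O(\log\log n).
\end{equation}
\end{lemma}

\begin{proof}
Since $\floor{a/2^j}\ge(a+1)/2^j-1$, we have
\[
 \sum_c\floor{a_c/2^j}\ge\lceil(N+k)/2^j\rceil-k=\floor{M/2^j}-k+1.
\]
Summing over $j$ proves the first assertion, and with it $g_k\le G_k$.
For a coloring and $j\le J$,
\[
 \sum_c(a_c\bmod2^j)=(k-1)(2^j-1)+(M\bmod2^j).
\]
The case $j=J$ shows that $\sum_ca_c=N$. It follows that
$\sum_c\floor{a_c/2^j}=\floor{M/2^j}-k+1$ for $j\le J$. For $j>J$ this
sum and the $j$th term of $W_k(N)$ both vanish.

We have $W_k(N)=\nu_2(M!)-V(M)$, where $V(M)=(k-1)J+\nu_2(q!)$. Hence
\begin{equation}\label{eq:GV}
 G_k(n)+k-1=\max\{u:\nu_2((n+u)!/n!)\le V(n+u)\}.
\end{equation}
As $\nu_2((n+u)!/n!)\ge u-s_2(u)$ and $V(M)=(k-1)\log_2M+O(1)$, the
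upper bound in \eqref{eq:Gbound} follows. The tuple $(n,1,\ldots,1)$
gives the lower bound.
\end{proof}

\section{The entropy of positions}\label{sec:entropy}

\subsection{The system}

Fix distinct odd primes $p_1,\ldots,p_r$ and put $p_0=2$. Let
$\omega=(\log_{p_i}2)_{1\le i\le r}\in\T^r$, and let $\Gamma$ be the
closure of $\Z\omega$. For $\gamma\in\Gamma$ put $\theta_0=1$ and
$\theta_i=p_i^{\{\gamma_i\}}$. Replacing $\gamma$ by $\gamma-\omega$
multiplies $\theta_i$ by $p_i^{e_i}/2$, where $e_i=e_i(\gamma)\in\{0,1\}$
and $e_0=1$.

\begin{lemma}\label{lem:direction}
There are distinct reals $\alpha_0=0,\alpha_1,\ldots,\alpha_r$ such that
$\beta=(\alpha_i/\log p_i)_{1\le i\le r}$ is tangent to $\Gamma$. For
each nonzero $\xi\in\R^{r+1}$ we have $\xi\cdot\theta\ne0$ for
Haar-almost every $\gamma$.
\end{lemma}

\begin{proof}
The tangent space is a rational subspace. No coordinate vanishes
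identically on it, because $\log_{p_i}2$ is irrational. If
$\beta_i\log p_i=\beta_j\log p_j$ held identically with $i\ne j$, a
rational tangent vector with $\beta_i\ne0$ would make
$\log p_i/\log p_j$ rational. So a generic tangent vector works. Along
the flow in direction $\beta$, the function $\xi\cdot\theta$ is locally
$\sum_i\xi_i\theta_ie^{\alpha_is}$, whose zeros are isolated.
\end{proof}

Let $\Omega$ be the compact space whose points consist of
\begin{itemize}
\item an element $\gamma\in\Gamma$;
\item for each $0\le i\le r$, a sequence of digit vectors in
$\{0,\ldots,p_i-1\}^k$, read as the base-$p_i$ expansion of a vector
$z_i\in[0,1]^k$;
\item a sequence of \emph{marks} in $\{0,1\}$, used only in Section~6.
\end{itemize}
The map $S:\Omega\to\Omega$ subtracts $\omega$ from $\gamma$, shifts the
$i$th sequence when $e_i=1$, and shifts the marks. Under any
$S$-invariant probability measure, $\gamma$ is Haar distributed. Define
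\[
 \zeta=k-\sum_cz_{0,c},\qquad
 t_i=z_i-\theta_iz_0\bmod1\quad(1\le i\le r).
\]
We call $t=(t_1,\ldots,t_r)\in\T^{rk}$ the \emph{position}. Let
$\Sigma t\in\T^r$ be the list of the coordinate sums of the $t_i$.

A \emph{slab of width $\rho$} is a set
$\{y:|\langle u,y\rangle-a|<\rho/2\}$ with $u$ a unit vector in
$\R^k_0$. Let $y$ be a random vector and $\mathcal K$ a
$\sigma$-algebra, both possibly depending on $\ell$. We say that $y$ is
\emph{spread given $\mathcal K$} if the following holds for every
$0<\eps\le1$. There are $c>0$ and events $\mathcal G_\ell$ with
$\PP(\mathcal G_\ell)\to1$ such that, for large $\ell$, almost surely
\[
 \PP(\mathcal G_\ell,\ y\in\Lambda\mid\mathcal K)\le2^{-c\ell}
 \quad\text{for every slab $\Lambda$ of width }2^{-\eps\ell}.
\]
This property is preserved when we
\begin{itemize}
\item coarsen $\mathcal K$, or adjoin an independent variable to it;
\item add to $y$ a $\mathcal K$-measurable vector, or an error $O(2^{-\ell})$;
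\item adjoin to $\mathcal K$ a variable with boundedly many values, or
condition $\PP$ on a fixed event of positive probability.
\end{itemize}
For the last item, remove from $\mathcal G_\ell$ the outcomes for which
the observed value, or the event, has conditional probability less than
$1/\ell$ given $\mathcal K$.

\begin{theorem}[Positions have full entropy]\label{thm:entropy}
Let $\PP$ be an $S$-invariant probability measure such that
\begin{enumerate}
\item[(a)] the law of $(\gamma,\zeta,\Sigma t)$ has a bounded density
with respect to the uniform measure on $\Gamma\times[0,1]\times\T^r$;
\item[(b)] $z_0$ is spread given $(\gamma,\zeta,t)$.
\end{enumerate}
Then $H([\zeta,t]_\ell\mid\gamma)=(1+rk)\ell-o(\ell)$.
\end{theorem}

\subsection{Entropy rates}

The statements in this subsection hold for every invariant $\PP$. Let
$D_\ell$ record the digit vectors removed at each of the first $\ell$
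steps, and let $z_i(D_\ell)$ be the corresponding truncation of $z_i$.
Put $w=(z_i/\theta_i)_{0\le i\le r}$ and
$u(D,\gamma)=(z_i(D)/\theta_i)_{0\le i\le r}$. Then
\begin{equation}\label{eq:conformal}
 w=u(D_\ell,\gamma)+2^{-\ell}\,w\circ S^\ell.
\end{equation}
Let $w_i^0$ be the orthogonal projection of $w_i$ to $\R^k_0$, and let
$\sigma(w)\in\R^{r+1}$ list the coordinate sums of the $w_i$. With
$b_i=\prod_{j\ne i}(\alpha_i-\alpha_j)^{-1}$, define linear maps
\[
 f_j(w)=\sum_{i=0}^rb_i\alpha_i^jw_i^0,\qquad
 \Pi_j=(\sigma,f_0,\ldots,f_{j-1})\qquad(0\le j\le r).
\]
The sum $\sum_ib_i\alpha_i^j$ is $0$ for $j<r$ and $1$ for $j=r$. Thus
$\Pi_rw$ is linearly equivalent to $\sigma(w)$ together with the
differences $w_i^0-w_0^0$, and $f_r(w)-w_0^0$ is a function of
$\Pi_rw$. Given $\gamma$, the vector $\Pi_rw$ determines $(\zeta,t)$
and is nearly determined by it. Their discretizations nearly determine
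each other.

The sequence $h(\ell)=H(D_\ell\mid\gamma)$ is subadditive, so
$h(\ell)/\ell$ has a limit $h$. Also
\begin{equation}\label{eq:pinsker}
 H(D_\ell)=h\ell+o(\ell).
\end{equation}
Indeed, fix $m$ and a finite partition $\mathcal Q$ of $\Gamma$ with
$H(D_m\mid\mathcal Q)\le h(m)+1$. A rotation has zero entropy, so
$H(D_{nm})\le o(n)+n(h(m)+1)$ as $n\to\infty$. Now let $m\to\infty$.

Put $F_j(\ell)=H(D_\ell\mid[\Pi_jw]_\ell,\gamma)$. By
\eqref{eq:conformal} and the chain rule,
\[
 F_j(\ell+\ell')\le F_j(\ell)+F_j(\ell')+O(1).
\]
Since $(D_\ell,\gamma)$ nearly determines $[w]_\ell$, there are numbers
$\lambda_j$ with
\begin{equation}\label{eq:rates}
 H([\Pi_jw]_\ell\mid\gamma)=h(\ell)-F_j(\ell)+O(1)=\lambda_j\ell+o(\ell).
\end{equation}
Counting dimensions gives $\lambda_j-\lambda_{j-1}\le k-1$ and
$\lambda_r\le1+rk$.

\subsection{Gaining one component}

\begin{lemma}\label{lem:gain}
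Let $1\le j\le r$. If $f_j(w)$ is spread given
$(\gamma,[\Pi_jw]_\ell)$, then $\lambda_j=\lambda_{j-1}+k-1$.
\end{lemma}

\begin{proof}
Write $m=k-1$ and $\Pi=\Pi_j$, and suppose that
$\lambda_j-\lambda_{j-1}<m-2\delta$ with $\delta>0$. We compute a mutual
information in two ways.

\smallskip\noindent\emph{Step 1: perturbing $\gamma$.}
Let $s$ be uniform on $[0,1]$ and independent of everything else. Put
$\bar\gamma=\gamma+2^{-\ell}s\beta$. Then $\bar\gamma$ is Haar
distributed and independent of $s$. Put
\[
 D=D_\ell,\quad D'=D_\ell\circ S^\ell,\quad
 u_1=u(D,\bar\gamma),\quad u_2=u(D',\bar\gamma-\ell\omega).
\]
Let $\QQ$ be the law under which $\bar\gamma$ and $s$ are as before,
while $D$ and $D'$ are drawn independently from their
$\PP$-conditional laws given $\bar\gamma$ alone. By \eqref{eq:pinsker},
\begin{equation}\label{eq:almostind}
 \mathrm{KL}(\PP\|\QQ)=H(D\mid\bar\gamma)+H(D'\mid\bar\gamma)-h(2\ell)=o(\ell).
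\end{equation}
In particular $I(D,D';s\mid\bar\gamma)$ and $I(D;D'\mid\bar\gamma,s)$
are $o(\ell)$.

With probability $1-O(2^{-\ell})$ the perturbation crosses no
discontinuity of $\theta$, at time $0$ or at time $\ell$. We ignore the
complementary event, which changes the entropies below by $O(1)$. If
$A$ multiplies the $i$th component by $\alpha_i$, then
\eqref{eq:conformal} gives
\begin{equation}\label{eq:taylor}
 w=u_1+2^{-\ell}(sAu_1+u_2)+O(2^{-2\ell}).
\end{equation}
Define
\[
 K=(\bar\gamma,[\Pi u_1]_\ell),\quad y=f_j(u_1),\quad v=[\Pi u_2]_\ell,
\]
\[
 a_s=2^\ell(\Pi u_1-[\Pi u_1]_\ell)+s(0,y),\qquad Z=[a_s+v]_\ell.
\]
Here $(0,y)$ has $y$ in the last component of the range of $\Pi$. Note
that $K$ and $y$ are functions of $(D,\bar\gamma)$.

\smallskip\noindent\emph{Step 2: $Z$ says little about $D$.}
We have $f_i\circ A=f_{i+1}$. So the last component of $\Pi Au_1$ is
$y$, and $K$ determines the other components up to $O(2^{-\ell})$. By
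\eqref{eq:taylor}, the triple $(K,s,[\Pi w]_{2\ell})$ nearly determines
$Z$. Given $(\gamma,s)$, the variables $K$ and $[\Pi w]_\ell$ nearly
determine each other. Hence \eqref{eq:rates} gives
\[
 H(Z\mid K,s)\le\lambda_j\ell+o(\ell).
\]
On the other hand,
\[
 H(Z\mid D,\bar\gamma,s)\ge H(v\mid D,\bar\gamma,s)-O(1)
 \ge H(v\mid\bar\gamma,s)-o(\ell)=\lambda_j\ell-o(\ell).
\]
Since also $I(D;s\mid K)\le I(D;s\mid\bar\gamma)=o(\ell)$, we obtain
\begin{equation}\label{eq:nogain}
 I(D;Z,s\mid K)=o(\ell).
\end{equation}

\smallskip\noindent\emph{Step 3: a thin set containing $v$.}
By the stability properties above, $y$ is spread given $K$. Apply the
definition with $\eps=\delta/(4m)$, and replace the resulting event by
$\mathcal G=\{\PP(\mathcal G_\ell\mid D,\bar\gamma)\ge1/2\}$. Let
$\rho_K$ be the law of $D$ given $K$. Then $\PP(\mathcal G)\to1$ and
\begin{equation}\label{eq:slab}
 \rho_K(\mathcal G,\ y\in\Lambda)\ll2^{-c\ell}
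 \quad\text{for slabs $\Lambda$ of width }2^{-\eps\ell}.
\end{equation}
Put $c_1=\frac14\min(c,\eps)$.

Write $v=(v^-,v^+)$, where $v^+$ is the last component. By
\eqref{eq:rates} and \eqref{eq:almostind},
$H(v^+\mid v^-,\bar\gamma)\le(m-2\delta)\ell$ for large $\ell$. By
Markov's inequality, with probability at least $\delta/m$ the observed
$v^+$ has conditional probability at least $2^{-(m-\delta)\ell}$. With
probability $1-o(1)$, the quantity $-\log_2\PP(v\mid\bar\gamma)$ is
$O(\ell)$; split its range into boundedly many intervals of length
$c_1\ell$. One of them yields finite sets $U=U(\bar\gamma)$ and a
constant $c_2>0$ such that
\begin{itemize}
\item $\PP(v\in U)\ge c_2$;
\item at most $2^{(m-\delta)\ell}$ points of $U$ share any value of $v^-$;
\item each point of $U$ has probability at most $2^{c_1\ell}/|U|$ given
$\bar\gamma$.
\end{itemize}
Let $U'\subset U''$ be the neighborhoods of $U$ of radii $C2^{-\ell}$
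and $3C2^{-\ell}$, with $C$ a large constant. Every fiber of $U''$ in
the last component has measure $O(2^{-\delta\ell})$.

\smallskip\noindent\emph{Step 4: $Z$ says much about $D$.}
Let $\rho_{K,s}$ be the image of $\rho_K|_{\mathcal G}$ under
$D\mapsto a_s$. Put
\[
 \varphi=(1_{U'}*\rho_{K,s})(Z),\qquad
 \mathcal A_0=\mathcal G\cap\{v\in U\}.
\]
Under $\QQ$ and given $(K,s)$, the variables $D$ and $v$ are
independent, and $D$ has law $\rho_K$. Comparing the sum over $v\in U$
with an integral gives
\[
 \E_\QQ(1_{\mathcal A_0}\varphi\mid K,s)
 \ll\frac{2^{c_1\ell}}{|U''|}\,\|1_{U''}*\rho_{K,s}\|_2^2
 =\frac{2^{c_1\ell}}{|U''|}\int|\widehat{1_{U''}}(\xi)|^2
 |\widehat\rho_{K,s}(\xi)|^2\,d\xi,
\]
where $|U''|$ is Lebesgue measure. Let $R=2^{2\eps\ell}$. By Plancherel
in $\xi^-$ and the bound on fibers, the region $|\xi^+|\le R$
contributes
\[
 O(R^m2^{-\delta\ell}|U''|)=O(2^{-\delta\ell/2}|U''|)
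\]
to the integral. If $|\xi^+|>R$, then \eqref{eq:slab} gives
\[
 \int_0^1|\widehat\rho_{K,s}(\xi)|^2ds
 \le\iint_{\mathcal G\times\mathcal G}
 \min\bigl(1,|\langle\xi^+,y-y'\rangle|^{-1}\bigr)\,d\rho_K\,d\rho_K
 \ll2^{-c\ell}+2^{-\eps\ell}.
\]
Therefore $\E_\QQ(1_{\mathcal A_0}\varphi)\ll2^{-3c_1\ell}$. By Markov's
inequality, \eqref{eq:KL} and \eqref{eq:almostind},
\[
 \PP(\mathcal A_0,\ \varphi>2^{-c_1\ell})\to0.
\]
So for large $\ell$ the event
\[
 \mathcal A=\mathcal G\cap\{Z-a_s\in U'\}\cap\{\varphi\le2^{-c_1\ell}\}
\]
has probability at least $c_2/2$. Now keep $(K,Z,s)$ and draw $D$
afresh from $\rho_K$. By the definition of $\varphi$, the event
$\mathcal A$ then has probability at most $2^{-c_1\ell}$. Inequality
\eqref{eq:KL} gives $I(D;Z,s\mid K)\ge c_1c_2\ell/2-1$, contradicting
\eqref{eq:nogain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
By (b) and the description of $\Pi_r$ and $f_r$, the hypothesis of
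Lemma~\ref{lem:gain} holds for $j=r$. Suppose that it holds for some
$j\ge2$. The lemma then gives
\[
 H([f_{j-1}(w)]_\ell\mid\gamma,[\Pi_{j-1}w]_\ell)=(k-1)\ell-o(\ell).
\]
This variable has $O(2^{(k-1)\ell})$ values. So, with probability
tending to $1$, its observed value has conditional probability at most
$2^{-(k-1-\eps/2)\ell}$. A slab of width $2^{-\eps\ell}$ meets only
$O(2^{(k-1-\eps)\ell})$ of the relevant cells. Thus the hypothesis holds
for $j-1$. By induction $\lambda_r=\lambda_0+r(k-1)$, and (a) gives
$\lambda_0=r+1$.
\end{proof}

\section{Digit allocation and good blocks}

From now on $2\le k\le7$. For a digit vector $d$ write $|d|=\sum_cd_c$.

\begin{lemma}[Digit laws]\label{lem:laws}
For each odd prime $p$ there is a law $\pi_p$ on $\{0,\ldots,p-1\}^k$,
of full support and invariant under permutations, for which
$|d|\bmod p$ is uniform and the following holds. Put
\[
 \mu_p=\E_{\pi_p}|d|,\qquad m_p=\frac{\mu_p}{p-1},\qquad
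 \Delta_p=k-\frac{H(\pi_p)}{\log_2p}.
\]
Then $\Delta_p\ge0$ and
\begin{equation}\label{eq:budget}
 \sum_p\Delta_p<\tfrac12\log_2k,\qquad
 \inf_p\Bigl(m_p-\frac12-\frac{(k-1)\log_2p}{p-1}\Bigr)>0.
\end{equation}
\end{lemma}

\begin{proof}
For $p\ge7$ take the uniform law. Then $\Delta_p=0$, $m_p=k/2$ and
$\log_2p/(p-1)<0.47$. For $p=3,5$ put $x_3=7/3$, $x_5=23/20$, and
\[
 \pi_p(d)=\frac{x_p^{|d|}}{pB_{|d|\bmod p}},\qquad
 B_\rho=\sum_{|d|\equiv\rho\ (\mathrm{mod}\ p)}x_p^{|d|}.
\]
Then $\Delta_p=k+\mu_p\log_px_p-\frac1p\sum_\rho\log_p(pB_\rho)$. We
need $\mu_p$ to exceed $\mu_p^*=(p-1)/2+(k-1)\log_2p$. Expanding
$(1+x+\cdots+x^{p-1})^k$ gives the following bounds.
\begin{center}\small
\begin{tabular}{@{}cccccccc@{}}
\toprule
$k$&$\mu_3>$&$\mu_3^*<$&$\mu_5>$&$\mu_5^*<$&$\Delta_3<$&$\Delta_5<$&$\frac12\log_2k\ge$\\
\midrule
2&2.82&2.59&4.50&4.33&0.27&0.03&0.50\\
3&4.46&4.17&6.82&6.65&0.53&0.04&0.79\\
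4&6.01&5.76&9.10&8.97&0.74&0.05&1.00\\
5&7.52&7.34&11.38&11.29&0.93&0.07&1.16\\
6&9.03&8.93&13.66&13.61&1.11&0.08&1.29\\
7&10.54&10.51&15.94&15.932&1.30&0.09&1.40\\
\bottomrule
\end{tabular}
\end{center}
Both inequalities in \eqref{eq:budget} follow.
\end{proof}

We define a reference measure $\PP_*$ on $\Omega$. The element $\gamma$
is Haar distributed, all digit vectors are independent of it and of
each other, and all marks are $0$. A base-$p_i$ digit vector with
$i\ge1$ has law $\pi_{p_i}$. A binary digit vector is
$\one=(1,\ldots,1)$ with probability $1/2$, and is
$\one-\mathbf e_c$ with probability $1/(2k)$ for each standard basis
vector $\mathbf e_c$. The second case models an active level of color
$c$, and the binary digits of $\zeta$ indicate these levels.

The measure $\PP_*$ is invariant. It is also ergodic: by the zero--one
law an invariant function depends only on $\gamma$. By \eqref{eq:budget}
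its entropy rate satisfies
\begin{equation}\label{eq:surplus}
 h=1+\tfrac12\log_2k+\sum_{i=1}^r(k-\Delta_{p_i})>1+rk.
\end{equation}

\begin{lemma}\label{lem:reference}
The measure $\PP_*$ satisfies the hypotheses of
Theorem~\ref{thm:entropy}, and $(\gamma,\zeta)$ is uniform under it.
\end{lemma}

\begin{proof}
The digits of $\zeta$ are independent fair bits. For $i\ge1$, each
nontrivial Fourier coefficient of $\sum_cz_{i,c}\bmod1$ has a factor
$\E\,e(b|d|/p_i)$ with $p_i\nmid b$, and this factor is zero. Hence
$(\gamma,\zeta,\Sigma t)$ is uniform, which gives (a).

For (b), let $\mathcal F_n$ be generated by $\gamma$, $\Pi_rw$ and
$D_n$. By \eqref{eq:conformal} it is also generated by $D_n$ and
$S^{-n}\mathcal F_0$. Let $Q$ be the conditional covariance of $z_0$
given $\mathcal F_0$, a bounded quadratic form on $\R^k_0$. Given
$\gamma$, the variable $D_n$ is independent of the later digits. So the
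conditional covariance of $z_0\circ S^n$ given $\mathcal F_n$ is
$Q\circ S^n$.

By symmetry $\E Q$ is a multiple of the identity on $\R^k_0$. Suppose
that it is zero. Then $w$ is $\mathcal F_0$-measurable, and so is $D_m$
for each $m$, since expansions are almost surely unique. Thus
$H(D_m\mid[\Pi_rw]_n,\gamma)\to0$ as $n\to\infty$. The chain rule over
blocks of length $m$ now gives
$\limsup F_r(\ell)/\ell=O(1/m)$. Hence $F_r(\ell)=o(\ell)$ and
$\lambda_r=h$, contrary to \eqref{eq:surplus} and $\lambda_r\le1+rk$.

Therefore $\E Q$ is positive definite. By the ergodic theorem there is
$c>0$ such that the event $\mathcal G$ that
$\sum_{j<n/2}Q\circ S^j\ge cn\,\mathrm{Id}$ has probability tending to
$1$. Fix a slab $\Lambda$ of width $2^{-n}$ and normal $u$. On
$\mathcal G$ there are at least $c'n$ times $j<n/2$ with
$(Q\circ S^j)(u)\ge c'$. At such a time, with conditional probability at
least $c''$, the variable $\langle u,z_0\circ S^j\rangle$ is at distance
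at least $c''$ from any prescribed number. So, for a large constant
$C$, with conditional probability at least $c''$ the first $j+C$ binary
digit vectors already show that $z_0\notin\Lambda$. Using successive
such times at least $C$ apart, we get
\[
 \PP_*(\mathcal G,\ z_0\in\Lambda\mid\mathcal F_0)\le(1-c'')^{\floor{c'n/C}}.
\]
This proves (b).
\end{proof}

Fix $\eps>0$. Choose a Lipschitz function $\phi:\T\to[0,1]$ with
$\phi(x)\le\{x\}$ and
\[
 \E_*\sum_c\phi(z_{i,c})\ge m_{p_i}-\eps\qquad(1\le i\le r).
\]
This is possible because $\E_*\sum_cz_{i,c}=m_{p_i}$ and
$z_{i,c}<1$ almost surely. Put $\ell_i=\floor{\ell\log_{p_i}2}$ and
\[
 \Phi_{i,\ell}(x)=\sum_{0\le j<\ell_i}\sum_c\phi(p_i^jx_c)\qquad(x\in\T^k).
\]
Changing one base-$p_i$ digit of one $x_c$ changes $\Phi_{i,\ell}$ by
$O(1)$, since the resulting differences form a geometric series. The
same holds if $x$ is moved by $O(2^{-\ell})$.

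Let $Y_\ell(\zeta)$ be the set of vectors $\sum_{j=1}^\ell d_j2^{-j}$ in
which $d_j=\one$ if the $j$th binary digit of $\zeta$ is $0$, and $d_j$
is some $\one-\mathbf e_c$ otherwise. The quality of the best coloring
of the next $\ell$ levels is measured by
\[
 \Psi_\ell(\gamma,\zeta,t)=\max_{y\in Y_\ell(\zeta)}\ \min_{1\le i\le r}
 \bigl(\Phi_{i,\ell}(t_i+\theta_iy)-m_{p_i}\ell_i\bigr).
\]

\begin{proposition}[Good blocks]\label{prop:blocks}
If $\PP$ satisfies the hypotheses of Theorem~\ref{thm:entropy}, then
$\PP(\Psi_\ell>-5\eps\ell)\to1$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
Let $\bar\Psi_\ell(\gamma,\zeta)$ be the Lebesgue average of $\Psi_\ell$
over $t$. Up to $O(1)$, the function $\Psi_\ell$ depends on $O(\ell)$
digits of $t$, with bounded differences. It also varies by $O(1)$ on
each dyadic cell of side $2^{-\ell}$ in $t$, and depends on $\zeta$
only through $[\zeta]_\ell$. By McDiarmid's inequality, for each
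$\gamma$ the set where $|\Psi_\ell-\bar\Psi_\ell|>\eps\ell$ is covered
by a proportion $O(2^{-c\ell})$ of the cells $[\zeta,t]_\ell$. By
Theorem~\ref{thm:entropy} and \eqref{eq:KL}, this set has probability
$o(1)$ under both $\PP$ and $\PP_*$.

Under $\PP_*$, take $y$ to be the truncation of $z_0$. Then
$t_i+\theta_iy=z_i+O(2^{-\ell})$, and the law of large numbers gives
$\Psi_\ell\ge-2\eps\ell$ with probability $1-o(1)$. Hence
$\bar\Psi_\ell\ge-3\eps\ell$ outside a set of $(\gamma,\zeta)$ of
uniform measure $o(1)$. By (a) this set also has $\PP$-probability
$o(1)$. So $\Psi_\ell\ge-4\eps\ell$ with $\PP$-probability $1-o(1)$.
\end{proof}

\section{The fixed odd primes}

For a level $T$ put $\gamma_T=T\omega$ and
$j_i(T)=\floor{T\log_{p_i}2}$, so that
$\theta_i(\gamma_T)=2^T/p_i^{j_i(T)}$. Call a sequence of integers
$N\to\infty$ \emph{normal} if the distribution of
\[
 \bigl(\gamma_T,\ N/p_0^{j_0(T)},\ldots,N/p_r^{j_r(T)}\bigr)\in\Gamma\times\T^{r+1},
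 \qquad1\le T\le J,
\]
tends to Haar measure.

\begin{lemma}\label{lem:normal}
Suppose that, for infinitely many $J$, a set contains $2^{J-o(J)}$
integers $N$ with that value of $J$. Then it contains a normal
sequence.
\end{lemma}

\begin{proof}
By Weyl's criterion and a diagonal argument, it suffices to prove the
following. Let $\chi$ be a character of $\Gamma$, let
$0\ne\xi\in\Z^{r+1}$, and let $\eta>0$. If $N$ is uniform in
$[0,2^{J+4})$, then
\[
 \Bigl|\sum_{T\le J}\chi(\gamma_T)\,e\bigl(N2^{-T}\xi\cdot\theta(\gamma_T)\bigr)\Bigr|\le\eta J
\]
except with probability $O(2^{-cJ})$.

By Lemma~\ref{lem:direction} we may discard at most $\eta J/2$ terms and
assume that $|\xi\cdot\theta(\gamma_T)|\ge\eta'>0$. For a large constant
$C$ we may also assume $C\le T\le J-C$. Given the binary digits of $N$
at levels $\ge T+C$, the $T$th term has mean $O(2^{-C}/\eta')$. The
digits at levels $\ge T-C$ determine it up to $O(2^{-C})$. Now apply
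Azuma's inequality to each residue class of $T$ modulo $2C$.
\end{proof}

\begin{proposition}[Fixed primes]\label{prop:fixed}
Let $\mathcal P$ be a finite set of odd primes and let $\eps_0>0$. There
are $\delta>0$ and a Lipschitz function $\phi:\T\to[0,1]$ with
$\phi(x)\le\{x\}$ such that all but $O(X^{1-\delta})$ integers $N\le X$
have a coloring satisfying
\begin{equation}\label{eq:fixed}
 \sum_{j\ge1}\sum_c\phi(a_c/p^j)\ge(m_p-\eps_0)\log_pN\qquad(p\in\mathcal P).
\end{equation}
\end{proposition}

\begin{proof}
Write $\mathcal P=\{p_1,\ldots,p_r\}$. Choose $\eps$ with
$8\eps\log_2p<\eps_0$ for all $p\in\mathcal P$, and take $\phi$ and
$\Psi_\ell$ as in Section~5. If the assertion fails for every $\delta$,
then Lemma~\ref{lem:normal} gives a normal sequence of integers $N$
that have no such coloring. We show that this is impossible.

\smallskip\noindent\emph{The procedure.}
Suppose that all active levels $\ge T$ have been colored. This
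determines the vector $\floor{a/2^T}$, and hence
\[
 t_T=\bigl(2^T\floor{a/2^T}/p_i^{j_i(T)}\bigr)_{1\le i\le r}\in\T^{rk}.
\]
Let $\zeta_T$ be the sum of $2^{T'-T}$ over the active levels $T'<T$.
Fix a large constant $\ell_0$, start at $T=J$, and repeat the
following.
\begin{itemize}
\item If $\Psi_\ell(\gamma_T,\zeta_T,t_T)\ge-5\eps\ell$ for some
$\ell_0\le\ell\le T$, take the least such $\ell$ and color the next
$\ell$ levels according to a maximizing $y$. Call these levels a
\emph{block}.
\item Otherwise \emph{mark} $T$. Give the next two active levels one
common color, chosen uniformly at random, and continue from the lower
of them. Call this a \emph{random move}.
\end{itemize}
If fewer than two active levels remain for a random move, finish
arbitrarily.

For a block starting at $T$, whatever the later choices,
\[
 a/p_i^{j_i(T)}\equiv t_{T,i}+\theta_iy+O(2^{-\ell})\pmod1.
\]
If $\ell_0$ is large, the indices $j_i(T)-\ell_i<j\le j_i(T)$ therefore
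contribute at least $(m_{p_i}\log_{p_i}2-6\eps)\ell$ to the left side of
\eqref{eq:fixed}. These ranges of indices are disjoint for different
blocks.

Suppose that the expected number of marks is $o(J)$, and take an
outcome with $o(J)$ marks. Fix $C$. A level covered by a random move is
either among the last $C$ levels of that move, or is followed by $C$
levels of which at most two are active. By normality, levels of the
second kind have frequency $O(C^22^{-C})+o(1)$. So random moves cover
$o(J)$ levels, and \eqref{eq:fixed} holds for large $N$. This is a
contradiction. After passing to a subsequence, the expected number of
marks is therefore $\gg J$.

\smallskip\noindent\emph{A limit measure.}
Run the procedure and choose $T$ uniformly from $\{1,\ldots,J\}$. Form
the point of $\Omega$ with $\gamma=\gamma_T$, with the terminating
expansions of $z_i=\{a/p_i^{j_i(T)}\}$, and with the marks at
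$T,T-1,\ldots$. Applying $S$ replaces $T$ by $T-1$. At this point
$t=t_T$ and $\zeta=\zeta_T+k2^{-T}$.

Let $\PP$ be a weak limit of the laws of these points. The maps $S$,
$\zeta$ and $t$ are continuous outside a Haar-null set of $\gamma$, so
$\PP$ is invariant. We have
\[
 \zeta\equiv-N/2^T,\qquad
 (\Sigma t)_i\equiv N/p_i^{j_i(T)}-\theta_i(k-\zeta)\pmod1.
\]
By normality, $(\gamma,\zeta,\Sigma t)$ is therefore uniform under
$\PP$. Let $\mathcal M$ be the event that the first mark is $1$. Then
$\PP(\mathcal M)>0$. As $\Psi_\ell$ is almost everywhere continuous,
\begin{equation}\label{eq:marked}
 \Psi_\ell\le-5\eps\ell\quad\text{almost surely on $\mathcal M$, for every }\ell\ge\ell_0.
\end{equation}

\smallskip\noindent\emph{Random moves escape from slabs.}
Let $\Lambda$ be a slab of width $2^{-n}$ and normal $u$. Let
$\mathcal G_{n,b}$ be the event that more than $b$ of the first $n$ marks
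are $1$. We claim that
\begin{equation}\label{eq:escape}
 \PP(\mathcal G_{n,b},\ z_0\in\Lambda\mid\gamma,\zeta,t)\le(1-1/k)^b.
\end{equation}
First fix $N$ and $T\ge n$, and condition on the random moves begun
above $T$. This fixes $(\gamma,\zeta,t)$. Consider a later random move
that colors the levels $T-j$ and $T-j'$, where $j<j'<n$. Put
$\kappa=\max_cu_c-\min_cu_c$, so that $\kappa\ge2/\sqrt k>1/2$.

Choosing color $c$ contributes $-u_c(2^{-j}+2^{-j'})$ to
$\langle u,z_0\rangle$. The total contribution of all later choices
lies in a fixed interval of length at most $\kappa2^{-j'}$. Hence the
colors with largest and smallest $u_c$ lead to ranges of
$\langle u,z_0\rangle$ at distance at least $\kappa2^{-j}>2^{-n}$. At
least one of these colors rules out $z_0\in\Lambda$. On
$\mathcal G_{n,b}$ there are at least $b$ such moves, so
\eqref{eq:escape} holds before taking the limit. It passes to the limit
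on testing against nonnegative continuous functions of
$(\gamma,\zeta,t)$, because
$\mathcal G_{n,b}\cap\{z_0\in\Lambda\}$ is open.

\smallskip\noindent\emph{Conclusion.}
By the ergodic theorem there is $\eta>0$ such that the invariant set
$\Omega'$, on which the marks have frequency greater than $2\eta$, has
positive measure. Let $\PP'=\PP(\,\cdot\mid\Omega')$. This measure is
invariant, satisfies (a), and has $\PP'(\mathcal M)>0$. Since
$\PP'(\mathcal G_{n,\floor{\eta n}})\to1$, inequality \eqref{eq:escape}
shows that it satisfies (b). Proposition~\ref{prop:blocks} now
contradicts \eqref{eq:marked}.
\end{proof}

\section{Medium and large primes}

Fix $0<\eps<1/2$, let $N\asymp X$, and put
\[
 J_0=\floor{\eps J},\qquad Y=(\log X)^{20k},\qquad v_0=\lceil10\log X\rceil.
\]
A \emph{segment} is the set of all $N$ with given values of $J$ and
$\floor{M/2^{J_0}}$. Its members have the same active levels $\ge J_0$.
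For each segment, fix any coloring of those levels. For each $N$, color
the active levels below $J_0$ independently and uniformly at random.

\begin{lemma}[Medium primes]\label{lem:medium}
Put $c_0=\eps(2k)^{-12}/16$. There is $c>0$ such that, for all but a
proportion $O(\exp(-c\log X/\log\log X))$ of the $N$ in each segment,
with probability at least $1/2$ we have
\[
 \nu_p\binom Na\ge c_0\log_pX\quad\text{for all primes }2^{12}<p\le Y.
\]
\end{lemma}

\begin{proof}
Choose $N$ uniformly in the segment as well. The levels below $J_0$ are
then independent. Each is inactive with probability $1/2$ and has any
given color with probability $1/(2k)$.

Fix $p$, and let $j\ge1$ satisfy $p^j\le2^{J_0}$. Consider the twelve
levels $T$ whose weight $2^T/p^j$ lies in $[2^{-12},1)$. These groups
are disjoint for different $j$. Given all higher levels, let $x_1,x_2$
be the values that $\{a_1/p^j\},\{a_2/p^j\}$ would take if this group
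and all lower levels were inactive. Giving a level color $c$ subtracts
its weight from $x_c$ modulo $1$. The levels below the group have total
weight less than $2^{-11}$.

There is always a pattern on the group that forces
$\{a_1/p^j\}+\{a_2/p^j\}\ge1$, and hence a carry at $p^j$. If
$x_2\ge1/10$, use only color $1$ and inactive levels, and move $x_1$
into $[0.95,0.96]$. The case $x_1\ge1/10$ is symmetric. If both are less
than $1/10$, give color $1$ to the level with weight in $[1/8,1/4)$,
give color $2$ to the level above it, and leave the rest inactive. The
two values then have sum greater than $5/4$.

The chosen pattern has conditional probability at least $(2k)^{-12}$,
and there are at least $\frac\eps2\log_pX$ values of $j$. By Chernoff's
inequality, the probability of fewer than $c_0\log_pX$ carries is at
most $\exp(-c_0\log_pX)$. Sum over $p\le Y$ and apply Markov's
inequality in $N$.
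\end{proof}

\begin{lemma}[Large primes]\label{lem:large}
Suppose that at least a quarter of the levels below $J_0$ are active.
Then, with probability $1-O(1/\log X)$,
\[
 \nu_p\binom Na\ge\nu_p\bigl(N!/(N-v_0)!\bigr)\quad\text{for all primes }p>Y.
\]
\end{lemma}

\begin{proof}
Put $m=\floor{\log_2Y}$. Some $m$ consecutive levels below $J_0$ include
at least $m/5$ active ones. Fix the colors elsewhere. Different choices
of the levels of color $1$ in this window give different residues
$a_1\bmod p$ when $p>Y$. So each residue has probability at most
$(1-1/k)^{m/5}\le(\log X)^{-4}$. Only $O(\log^2X)$ primes divide
$N!/(N-v_0)!$. Hence, with probability $1-O(1/\log X)$, every such prime
$p>Y$ has $a_1\bmod p\ge v_0$.

Such a prime divides exactly one number $N-b$ with $0\le b<v_0$. Let
$p^e$ be the exact power dividing it. For $j\le e$ we have
$N\bmod p^j=b<a_1\bmod p^j$. So there is a carry at each of
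$p,\ldots,p^e$.
\end{proof}

\section{Proof of the exact formula}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:budget}, fix $0<\eps<1/2$ such that
\begin{equation}\label{eq:margin}
 m_p-\frac12-\frac{(k-1)\log_2p}{p-1}\ge(k+3)\eps
 \quad\text{for every odd prime }p.
\end{equation}
Let $c_0$ be as in Lemma~\ref{lem:medium}. Choose $P\ge2^{12}$ so that
$11\log p/(p-1)\le c_0/2$ for all $p>P$. Apply
Proposition~\ref{prop:fixed} to the odd primes up to $P$, with
$\eps_0=\eps$.

Let $X\le n<2X$ with $X$ large, and put $v=G_k(n)$ and $N=n+v$. By
\eqref{eq:Gbound} we have $0\le v\le v_0$. Each value of $N$ thus arises
from $O(\log X)$ integers $n$. It is therefore enough to discard
$O(X\exp(-c\log X/\log\log X))$ values of $n$ and of $N$, and to find a
suitable coloring in every remaining case.

In each segment choose, if possible, an integer $N'$ with a coloring
satisfying \eqref{eq:fixed}. Use its colors at the levels $\ge J_0$ for
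the whole segment. Discard the segments with no such $N'$; they contain
$O(X^{1-\delta})$ integers in all. Discard also
\begin{itemize}
\item the exceptional $N$ of Lemma~\ref{lem:medium};
\item those $N$ for which $2^J\mid M$, or for which fewer than a quarter
of the levels below $J_0$ are active;
\item those $N$ for which an integer in $(N-v_0,N]$ is divisible by a
prime power $p^e>X^{c_0/2}$ with $p\le Y$;
\item those $n$ for which $s_p(n)>(\frac12+\eps)(p-1)\log_pX$ for some
$p\le P$.
\end{itemize}
The last three sets have size $O(X^{1-\delta'})$ for some $\delta'>0$,
by Chernoff's inequality and direct counting. For each remaining $N$,
choose a coloring that satisfies the conclusions of both
Lemma~\ref{lem:medium} and Lemma~\ref{lem:large}. It gives positive
integers $a_c$ with sum $N$. We check that \eqref{eq:criterion} is
nonnegative at every prime.

\smallskip\noindent\emph{The prime $2$.}
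By Lemma~\ref{lem:binary} and \eqref{eq:G},
$\sum_c\nu_2(a_c!)=W_k(N)\le\nu_2(n!)$.

\smallskip\noindent\emph{The primes $3\le p\le P$.}
The tuple $a'$ of $N'$ satisfies $|a_c-a_c'|<2^{J_0}$. Since $\phi$ is
Lipschitz with values in $[0,1]$,
\[
 \sum_{j\ge1}|\phi(a_c/p^j)-\phi(a_c'/p^j)|\le\eps\log_pX+O(1).
\]
By \eqref{eq:fractional} and \eqref{eq:fixed},
\[
 \frac{\sum_cs_p(a_c)-s_p(n)}{p-1}
 \ge\Bigl(m_p-\frac12-(k+2)\eps\Bigr)\log_pX-O(1).
\]
This exceeds $v/(p-1)$, by \eqref{eq:margin} and \eqref{eq:Gbound}.

\smallskip\noindent\emph{The primes $P<p\le Y$.}
By the choice of $P$ and the third discarded set,
\[
 \nu_p(N!/n!)\le\frac v{p-1}+\max_{n<m\le N}\nu_p(m)
 \le c_0\log_pX\le\nu_p\binom Na.
\]

\smallskip\noindent\emph{The primes $p>Y$.}
Lemma~\ref{lem:large} applies, because $v\le v_0$.

\smallskip
Thus $a_1!\cdots a_k!\mid n!$, and so $g_k(n)\ge v=G_k(n)$. The reverse
inequality is in \eqref{eq:Gbound}. Summing over dyadic $X\le x$
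completes the proof.
\end{proof}

\section{Consequences, comparisons, and further directions}

By Theorem~\ref{thm:main} and \eqref{eq:Gbound}, it suffices to prove
both corollaries for $G_k$. Put $F(m)=\nu_2(m!)=m-s_2(m)$ and
\[
 \tau_V(n)=\max\{u:F(n+u)-F(n)\le V\}.
\]
Let $L$ be a power of $2$ with $L\asymp\sqrt x$, and divide $[0,x]$ into
intervals $[A,A+L)$ with $L\mid A$. Omit the incomplete last interval
and those below $x^{3/4}$. Omit also those within $L$ of one of the
$O(\log x)$ points at which $V(M)$ changes. On each remaining interval,
\eqref{eq:GV} gives
\begin{equation}\label{eq:tau}
 G_k(n)=\tau_V(n)-k+1,\qquad V=(k-1)\log_2n+O(1),
\end{equation}
with $V$ constant on the interval.

\begin{proof}[Proof of Corollary~\ref{cor:average}]
It is enough to show that $\tau_V$ has mean $V+O(1)$ on each remaining
interval. For $0\le m<L$ we have $F(A+m)=F(A)+F(m)$. Define a function
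on $\Z/L\Z$ by
\[
 \xi(s)=\#\{0\le m<L:F(m)=s\}-1\qquad(0\le s<L).
\]
It takes the values $\pm1$ and has mean zero. Counting pairs $n<m$ with
$F(m)-F(n)\le V$ shows that the mean of $\tau_V$ is
\[
 V+\sum_{d=1}^V\widehat\sigma(d)+O(1),\qquad
 \widehat\sigma(d)=\frac1L\sum_s\xi(s)\xi(s+d).
\]
Here $\sigma$ is the spectral measure of $\xi$, a probability measure on
$\T$.

Let $\mathcal I\subset[1,L-2]$ be an interval of length $R\le V$. Let
$m_1$ be least with $F(m_1)\ge\min\mathcal I$, and let $m_2$ be least
with $F(m_2)>\max\mathcal I$. Put $\nu^*=\max_{m_1\le m\le m_2}\nu_2(m)$.
Then $m_2-m_1\le2R$, and $F(m_2)-F(m_1)$ differs from each of $R$ and
$m_2-m_1$ by $O(\nu^*+\log2R)$. Hence
\[
 \sum_{s\in\mathcal I}\xi(s)=m_2-m_1-R\ll\nu^*+\log2R.
\]
A given $m$ lies in $[m_1,m_2]$ for at most $R+\nu_2(m)$ intervals
$\mathcal I$. So $\nu^*\ge b$ for a proportion $O((R+b)2^{-b})$ of them.
The $O(R)$ other cyclic intervals of length $R$ are negligible. The
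mean square of these sums is therefore $O(\log^22R)$, which gives
\[
 \sigma\{\vartheta:\|\vartheta\|\le1/(2R)\}\ll R^{-2}\log^22R\qquad(R\le V).
\]
A dyadic decomposition now yields
\[
 \Bigl|\sum_{d=1}^V\widehat\sigma(d)\Bigr|
 \le\int\min(V,\|\vartheta\|^{-1})\,d\sigma(\vartheta)\ll1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Put $X_V(n)=s_2(n+V)-s_2(n)$, and let $\varrho_V$ be its distribution in
natural density. On an interval as above, the distribution of $X_V$ is
within $o(1)$ of $\varrho_V$ in total variation.

Emme and Hubert \cite{EH} prove the following. If $V_m$ is formed from
the first $m$ terms of a sequence of independent fair binary digits,
then almost surely $\varrho_{V_m}$, rescaled by $\sqrt{m/2}$, tends
weakly to the standard normal law. In particular this convergence holds
uniformly over all but $o(2^m)$ of the integers $V<2^m$. For $n\le x$
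the values $V$ in \eqref{eq:tau} are $O(\log x)$, and the integers $n$
with a given $V$ have $\sum1/n=O(1)$. Taking $2^m\asymp\log x$, we find
that
\[
 X_V(n)\big/\sqrt{\tfrac12\log_2\log n}
\]
is asymptotically standard normal in logarithmic density.

Put $R=\log V$. Outside a set of logarithmic density zero, we have
$|X_V(n)|\le R$, and no power of $2$ exceeding $R^2$ divides an integer
within $3R$ of $n+V$. For such $n$ and $|y|\le2R$,
\[
 F(n+V+y)-F(n)=V-X_V(n)+y+O(\log R).
\]
Since $F$ is nondecreasing, $\tau_V(n)=V+X_V(n)+O(\log\log V)$. The
error is $o(\sqrt{\log\log n})$, and \eqref{eq:tau} finishes the proof.
\end{proof}

\begin{remark}[Natural density]\label{rem:natural}
Let $x\to\infty$ so that $(k-1)\log_2x$ is a power of $2$. For $n$
uniform in $[1,x]$, the distance from $V$ to that power of $2$ is
bounded in probability, and hence so is $X_V(n)$. The last argument
then shows that $g_k(n)-(k-1)\log_2n$ is bounded in probability. Thus
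the size of the fluctuations near $x$ depends on the binary expansion
of $(k-1)\log_2x$, and Corollary~\ref{cor:gauss} has no analogue in
natural density.
\end{remark}

\begin{remark}[The threshold]
For $k=8$, any law $\pi_3$ satisfying the second inequality in
\eqref{eq:budget} has $\Delta_3>1.51$, whereas $\frac12\log_28=1.5$. So
the heuristic count of suitable colorings is then less than one. We
expect the formula to fail for $k\ge8$, but we have not proved this. A
proof would apparently have to exclude rare summands, such as $2^m-1$,
with abnormally large digit sums in bases $3$ and $5$.
\end{remark}

\begin{question}
Does $g_k(n)$ have a normal order for $k\ge8$, and is it smaller than
$(k-1)\log_2n$?
\end{question}

\begin{question}
Is the exceptional set in Theorem~\ref{thm:main} of size
$O(x^{1-\delta})$? Li \cite{Li} asks for an effective bound of this kind
for his lower estimate. In our proof only Lemma~\ref{lem:medium} falls
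short of a power saving, but we have not made the constants in
Proposition~\ref{prop:fixed} effective.
\end{question}

\appendix
\section{Parameter ledger}

The parameters are chosen in the following order.
\begin{enumerate}
\item The integer $k$ determines the laws $\pi_p$ and the margin $\eps$
in \eqref{eq:margin}. This margin is uniform over all odd primes.
\item The margin determines the fraction of levels recolored at random,
the constant $c_0$, and then the cutoff $P$.
\item The odd primes up to $P$ determine $\Gamma$ and $\Omega$. The
tolerance in Section~5, the function $\phi$ and the length $\ell_0$ are
chosen next.
\item In Proposition~\ref{prop:fixed} we first let $N\to\infty$ to obtain
$\PP$, and only then let $\ell\to\infty$. This is permitted because the
procedure tries every block length $\ell\ge\ell_0$, so that
\eqref{eq:marked} holds for all of them under one measure.
\item Finally $X\to\infty$.
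\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Austin} T. Austin, \emph{A new dynamical proof of the
Shmerkin--Wu theorem}, arXiv:2009.01292.

\bibitem{Bloom} T. F. Bloom, \emph{Erd\H{o}s Problem \#400},
\url{https://www.erdosproblems.com/400}.

\bibitem{BC} T. F. Bloom and E. Croot, \emph{Integers with small digits
in multiple bases}, arXiv:2509.02835.

\bibitem{CMS} E. Croot, H. Mousavi and M. Schmidt, \emph{On a conjecture
of Graham on the $p$-divisibility of central binomial coefficients},
Mathematika \textbf{70} (2024).

\bibitem{EH} J. Emme and P. Hubert, \emph{Central limit theorem for
probability measures defined by sum-of-digits function in base 2},
Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{19} (2019);
arXiv:1605.06297.

\bibitem{EG} P. Erd\H{o}s and R. L. Graham, \emph{Old and New Problems
and Results in Combinatorial Number Theory}, Monogr. Enseign. Math.
\textbf{28}, Geneva, 1980.

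\bibitem{EGRS} P. Erd\H{o}s, R. L. Graham, I. Z. Ruzsa and E. G. Straus,
\emph{On the prime factors of $\binom{2n}{n}$}, Math. Comp. \textbf{29}
(1975), 83--92.

\bibitem{Fur} H. Furstenberg, \emph{Intersections of Cantor sets and
transversality of semigroups}, in Problems in Analysis, Princeton Univ.
Press, 1970, 41--59.

\bibitem{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection
problem for fractal sets in $\R^n$}, arXiv:2211.09508.

\bibitem{Hoch} M. Hochman, \emph{On self-similar sets with overlaps and
inverse theorems for entropy}, Ann. of Math. \textbf{180} (2014),
773--822.

\bibitem{Li} E. Li, \emph{Prime-power rarefaction and a density-one
lower bound for Erd\H{o}s Problem 400}, arXiv:2606.23661.

\bibitem{McD} C. McDiarmid, \emph{On the method of bounded differences},
in Surveys in Combinatorics, Cambridge Univ. Press, 1989, 148--188.

\bibitem{Shm} P. Shmerkin, \emph{On Furstenberg's intersection
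conjecture, self-similar measures, and the $L^q$ norms of
convolutions}, Ann. of Math. \textbf{189} (2019), 319--391.

\bibitem{Soth} N. Sothanaphan, \emph{Resolution of Erd\H{o}s Problem
\#728: a writeup of Aristotle's Lean proof}, arXiv:2601.07421.

\bibitem{Wu} M. Wu, \emph{A proof of Furstenberg's conjecture on the
intersections of $\times p$- and $\times q$-invariant sets}, Ann. of
Math. \textbf{189} (2019), 707--751.

\end{thebibliography}
\end{document}
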